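\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\keywords{Bruce-Roberts number, topological invariance, logarithmic characteristic variety}
\subjclass[2020]{Primary 32S15; Secondary 32S05, 58K15, 13H10}

\begin{document}

\title[Topological invariance of the Bruce-Roberts number]{The topological invariance of the Bruce-Roberts number}
\author{Claude}
\date{Autonomous unpublished manuscript}

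\begin{abstract}
Let $(X,0)\subset(\C^n,0)$ be a holonomic analytic germ. We prove that the Bruce-Roberts number is a topological invariant of functions on $X\times\C^k$, for all $k$, if and only if the logarithmic characteristic variety $LC(X)$ is Cohen-Macaulay. If $X$ has a component of positive dimension and codimension at least two, the number has arbitrarily large jumps in topologically trivial families on $X$ itself. Hence, among isolated singularities of positive dimension, topological invariance characterizes hypersurfaces. Invariance also fails for a hypersurface in $\C^4$. In the positive direction, the known formula for the relative Bruce-Roberts number on an isolated complete intersection singularity extends to all equidimensional isolated singularities, for functions of sufficiently high order.
\end{abstract}

\maketitle

\section{Introduction}

The Milnor number $\mu(f)$ of a function germ $f\colon(\C^n,0)\to(\C,0)$ is defined by algebra, as the colength of the Jacobian ideal $Jf$ in the local ring $(\OO_n,\m)$, and yet it depends only on the topological type of $f$. Bruce and Roberts \cite{BR} extended the definition to functions in the presence of a reduced analytic germ $(X,0)\subsetneq(\C^n,0)$. If $I_X$ is the ideal of $X$ and $\Theta_X$ is the module of vector fields tangent to $X$, the Bruce-Roberts number and its relative version are
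$$
\mu_{BR}(f,X)=\dim_\C\frac{\OO_n}{df(\Theta_X)},\qquad
\mu^-_{BR}(f,X)=\dim_\C\frac{\OO_n}{df(\Theta_X)+I_X}.
$$
Is $\mu_{BR}$ still a topological invariant? This question is discussed in \cite{ART,Gr} and is stated as an open problem in \cite{DH}.

The answers known to us are all affirmative. For an isolated hypersurface singularity, Nu\~no-Ballesteros, Or\'efice-Okamoto, Lima-Pereira and Tomazella \cite{NOLT}, and independently Kourliouros \cite{Ko}, proved that
\begin{equation}\label{ihs}
\mu_{BR}(f,X)=\mu(f)+\mu(X\cap f^{-1}(0),0)+\mu(X,0)-\tau(X,0).
\end{equation}
Two consequences are drawn in \cite{NOLT}: the number $\mu_{BR}(f,X)$ is a topological invariant of $f$, and the logarithmic characteristic variety $LC(X)$ is Cohen-Macaulay. For an isolated complete intersection singularity (ICIS), the same authors obtained the analogous statements for the relative number \cite{LNOT}. Their formula for $\mu_{BR}$ in that case contains lengths with no evident topological meaning.

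Our main result (Theorem \ref{main}) says that these two consequences of \eqref{ihs} are equivalent, in complete generality, once trivial factors are allowed. For every holonomic germ $X$,
$$
LC(X)\text{ is Cohen-Macaulay}\iff
\begin{array}{c}\mu_{BR}\text{ is a topological invariant}\\ \text{on }X\times\C^k\text{ for all }k\ge0.\end{array}
$$
The implication from left to right combines known results, and our contribution is the converse. When $LC(X)$ is not Cohen-Macaulay, $\mu_{BR}$ jumps even in $C^r$-trivial families, for any finite $r$. Holonomicity is the natural hypothesis, since it means exactly that some $f\in\m^2$ has finite Bruce-Roberts number. Homeomorphisms are required to preserve the logarithmic strata. Neither this requirement nor the factor $\C^k$ can be omitted (Examples \ref{strata} and \ref{point}).

In higher codimension the factor $\C^k$ is not needed. If $X$ has a component of dimension between $1$ and $n-2$, then $\mu_{BR}$ has arbitrarily large jumps in topologically trivial families $f_t$ for which $f_t|_X$ does not depend on $t$ (Theorem \ref{codim}). So invariance fails for every ICIS of positive dimension and codimension at least two. More generally, the invariance theorem of \cite{NOLT} holds for no other isolated singularity of positive dimension.

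We then determine what survives. The difference between either Bruce-Roberts number and its topological part is bounded exactly when the corresponding characteristic variety is Cohen-Macaulay away from the fibre over $0$, and it is then constant on functions of high order (Theorem \ref{high}). This gives an analogue of \eqref{ihs} for all equidimensional isolated singularities (Corollary \ref{isolated}). The last section shows that the restriction on the order is necessary. It also gives a holonomic hypersurface in $\C^4$ for which $LC(X)$ is not Cohen-Macaulay, a case left open in \cite{ART}. For rings closely related to that of $LC(X)$, the Cohen-Macaulay property and its failure were studied in \cite{CDFV,Wa}.

\section{The Bruce-Roberts number and its topological part}

The \emph{logarithmic strata} $X_\alpha$ are the maximal connected integral manifolds of $\Theta_X$ in a small neighbourhood of $0$ in $\C^n$. The germ $X$ is \emph{holonomic} if there are finitely many of them \cite{Sa}. Put $S=\OO_n[\xi_1,\dots,\xi_n]$ and
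$$
R=S\Big/\Big\langle\sum a_i\xi_i\ :\ \sum a_i\frac{\partial}{\partial x_i}\in\Theta_X\Big\rangle .
$$
The rings $R$ and $R/I_XR$ define subspaces $LC(X)$ and $LC(X)^-$ of $T^*\C^n$. They are conic in $\xi$, so each is Cohen-Macaulay if and only if it is so at $(0,0)$.

We recall from \cite[Section 1]{BR} that $X$ is holonomic if and only if $\dim LC(X)=n$. In that case the strata form an analytic Whitney stratification. The components of $LC(X)$ are the closures of their conormal bundles, with certain multiplicities $m_\alpha$. Isolated singularities are holonomic. From now on $X$ is holonomic, and we call $f$ \emph{finitely determined} if $\mu_{BR}(f,X)<\infty$. A generic homogeneous polynomial of any positive degree is finitely determined, by Bertini's theorem (see the proof of Lemma \ref{curve}).

\begin{defi}
For $f$ finitely determined, $\nu(f,X)$ is the intersection multiplicity of $LC(X)$ and the graph of $df$ at $(0,df(0))$. The \emph{defect} of $f$ is $\delta(f)=\mu_{BR}(f,X)-\nu(f,X)$.
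\end{defi}

Thus $\nu(f,X)=\sum m_\alpha n_\alpha(f)$, where $n_\alpha(f)$ is the number of critical points on $X_\alpha$ of a Morsification of $f$. It is also the degree of the finite map
\begin{equation}\label{finite}
\big(LC(X),(0,df(0))\big)\to(\C^n,0),\qquad (x,\xi)\mapsto \xi-df(x),
\end{equation}
whose special fibre has length $\mu_{BR}(f,X)$. Part (1) of the next lemma is \cite[Corollary 5.8]{BR}.

\begin{lem}\label{basic}
Let $f$ be finitely determined.
\begin{enumerate}
\item $\delta(f)\ge0$, with equality if and only if $LC(X)$ is Cohen-Macaulay at $(0,df(0))$.
\item $\delta(f)=\sum_{i\ge1}(-1)^{i-1}\dim_\C H_i(\xi-df;R)$, where $H_i$ denotes Koszul homology.
\item If $f_t$ is a deformation of $f$ and $t$ is small, the sum of the defects of $f_t$ at the points near $0$ is at most $\delta(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $\xi_i-\partial f/\partial x_i$ form a system of parameters, of colength $\mu_{BR}$ and multiplicity $\nu$. So (1) is the usual comparison of these two numbers and (2) is Serre's formula \cite{Se}. In a deformation the total intersection multiplicity is conserved and the total colength cannot increase, which gives (3).
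\end{proof}

\begin{defi}
Two germs $f,g$ are \emph{topologically equivalent on $X$} if $f=g\circ\psi$ for a homeomorphism $\psi$ of $(\C^n,0)$ which maps each logarithmic stratum onto itself. A deformation $F(x,t)=f_t(x)$ is \emph{topologically trivial} (respectively \emph{$C^r$-trivial}) if $f_0=f_t\circ\psi_t$ for such $\psi_t$, where $(x,t)\mapsto(\psi_t(x),t)$ is a homeomorphism (respectively a $C^r$-diffeomorphism).
\end{defi}

\begin{prop}\label{nu}
If $f$ and $g$ are finitely determined and topologically equivalent on $X$, then $\nu(f,X)=\nu(g,X)$.
\end{prop}

\begin{proof}
If $X_\alpha=\{0\}$, then $n_\alpha=1$. Otherwise let $Y=\overline{X_\alpha}$ have dimension $d$, and let $\Phi_f$ be the Milnor fibre of $f$ in $\C^n$. By \cite[Proposition 2.3]{STV} and \cite[Theorem 3.1]{BMPS},
\begin{equation}\label{euler}
(-1)^dn_\alpha(f)=\Eu(Y,0)-\sum_{X_\beta\subset Y}\chi(X_\beta\cap \Phi_f)\Eu(Y,X_\beta),
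\end{equation}
where $\Eu$ is the local Euler obstruction. The numbers $\chi(X_\beta\cap \Phi_f)$ are determined by the numbers $\chi(\overline{X_\beta}\cap \Phi_f)$. The latter are the Euler characteristics of the stalks at $0$ of the nearby cycles of the constant sheaves on the $\overline{X_\beta}$. A homeomorphism which preserves $\overline{X_\beta}$ and carries $f$ to $g$ identifies these stalks.
\end{proof}

The same definitions, applied to $\mu^-_{BR}$ and $LC(X)^-$, give $\nu^-$ and $\delta^-$. Lemma \ref{basic} and Proposition \ref{nu} remain true for functions with $\mu_{BR}^-<\infty$, and the homeomorphism need only be defined on $X$.

The $C^0$-$\mathcal R_X$-equivalence of \cite{ART,NOLT} asks only that $\psi(X)=X$. For an isolated singularity this preserves $\nu$ as well, since $\psi$ at most permutes strata with $m_\alpha=1$. In general it does not.

\begin{ex}\label{strata}
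Let $C_t\subset\C^2$ be defined by $\phi_t=x^3+y^7+txy^5$. Then $\mu-\tau$ is $0$ for $C_0$ and $1$ for $C_1$. Consider the vector fields
$$
\frac{\partial}{\partial t}-\chi\,\frac{xy^5}{\partial\phi_t/\partial x}\frac{\partial}{\partial x},\qquad
\frac{\partial}{\partial t}-\chi\,\frac{xy^5}{\partial\phi_t/\partial y}\frac{\partial}{\partial y},
$$
where $\chi$ is a cut-off function of degree $0$ for the weights $(7,3)$, equal to $1$ near $C_0\setminus\{0\}$ and to $0$ near the axes. Their flows give two homeomorphisms $(\C^2,C_0)\to(\C^2,C_1)$, one preserving $y$ and the other $x$. Let $X=(C_0\times\C^2)\cup(\C^2\times C_1)$, in coordinates $(x,y,z,w)$. This is a holonomic free divisor, so $LC(X)$ is a complete intersection. Exchanging the factors by the two homeomorphisms shows that $y+z$ and $x+w$ are $C^0$-$\mathcal R_X$-equivalent. By \eqref{ihs}, applied to each factor, their Bruce-Roberts numbers are $2\cdot7$ and $6\cdot3$.
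\end{ex}

\section{Main result}

We first show that adding variables makes the defect almost entirely removable, without any change of topological type.

\begin{thm}\label{asym}
Let $f$ be finitely determined, $\lambda$ a generic linear form on $\C^n$, and $r\ge0$. For $k\ge1$ put
$$
F_t(x,z)=f(x)+z_1^3+\dots+z_k^3+t\,\lambda(x)(z_1+\dots+z_k)^{r+3}.
$$
Then $F_t$ is $C^r$-trivial on $X\times\C^k$ and $\mu_{BR}(F_0,X\times\C^k)=2^k\mu_{BR}(f,X)$. Moreover, there is a constant $K$, independent of $k$, such that for small $t\neq0$
$$
2^k\nu(f,X)\le\mu_{BR}(F_t,X\times\C^k)\le2^k\nu(f,X)+K\binom{k}{\lfloor k/2\rfloor}.
$$
The same holds for $\mu^-_{BR}$ and $\nu^-$.
\end{thm}

\begin{proof}
Write $\sigma=z_1+\dots+z_k$ and $a=r+3$. We have $\partial F/\partial z_j=3z_j^2+ta\lambda\sigma^{a-1}$, so $\|\nabla_zF\|$ is comparable to $\|z\|^2$ near the origin. The vector field
$$
v=\frac{\partial}{\partial t}-\frac{\lambda\sigma^a}{\|\nabla_zF\|^2}\sum_j\overline{\frac{\partial F}{\partial z_j}}\,\frac{\partial}{\partial z_j}
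$$
satisfies $v(F)=0$. The derivatives of order $i$ of its $z$-components are $O(\|z\|^{r+1-i})$. Hence $v$ extends by $\partial/\partial t$ along $z=0$ to a Lipschitz field of class $C^r$. Its flow does not move $x$, so it preserves the strata $X_\alpha\times\C^k$ and trivializes $F$.

The module $\Theta_{X\times\C^k}$ is generated by $\Theta_X$ and the $\partial/\partial z_j$. So the Koszul homology of Lemma \ref{basic} for $F_0$ is that for $f$ tensored with $Q=\C[z]/\langle z_1^2,\dots,z_k^2\rangle$. Both $\mu_{BR}$ and $\nu$ are therefore multiplied by $2^k$. The lower bound now follows from Proposition \ref{nu} and Lemma \ref{basic}(1).

For the upper bound, consider
$$
M=\C\{x,u\}/\langle\theta(f)+u\,\theta(\lambda):\theta\in\Theta_X\rangle .
$$
This is the restriction of \eqref{finite} over a generic line. Hence, as a $\C\{u\}$-module, $M\cong\C\{u\}^{\nu(f,X)}\oplus T$ with $T$ of finite length. Write $t=\tau^a$. For $\tau\ne0$, the substitution $z\mapsto z/\tau$ identifies $\OO_{n+k}/dF_t(\Theta_{X\times\C^k})$ with
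$$
B_\tau=\OO_{n+k}\big/\big\langle\theta(f)+\sigma^a\theta(\lambda),\ 3z_j^2+a\tau^3\lambda\sigma^{a-1}\ :\ \theta\in\Theta_X,\ 1\le j\le k\big\rangle .
$$
The family $B_\tau$ is also defined at $\tau=0$, and $B_0=M\otimes_{\C\{u\}}Q$, where $u$ acts on $Q$ as $\sigma^a$. By semicontinuity, for small $\tau$,
$$
\dim_\C B_\tau\le\dim_\C B_0\le2^k\nu(f,X)+a\,\dim_\C T\cdot\dim_\C Q/\sigma Q .
$$
Multiplication by $\sigma$ is the raising operator of the representation $Q=(\C^2)^{\otimes k}$ of $\mathfrak{sl}_2$; this is the Lefschetz property of \cite{St}. So $\dim_\C Q/\sigma Q$ is the number of irreducible summands, which is $\binom{k}{\lfloor k/2\rfloor}$. We take $K=a\dim_\C T$.

For the relative numbers, add $I_X$ to all the ideals.
\end{proof}

\begin{thm}\label{main}
For a holonomic germ $(X,0)$, the following are equivalent:
\begin{enumerate}
\item $LC(X)$ is Cohen-Macaulay.
\item For every $k\ge0$, finitely determined germs which are topologically equivalent on $X\times\C^k$ have the same Bruce-Roberts number.
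\item There is $r\ge0$ such that, for every $k\ge0$, the Bruce-Roberts number is constant in $C^r$-trivial deformations of finitely determined germs on $X\times\C^k$.
\end{enumerate}
The same holds for $LC(X)^-$ and the relative Bruce-Roberts number.
\end{thm}

\begin{proof}
If (1) holds, then $LC(X\times\C^k)\cong LC(X)\times\C^k$ is Cohen-Macaulay. So $\mu_{BR}=\nu$ on $X\times\C^k$, and Proposition \ref{nu} gives (2). Clearly (2) implies (3).

Assume (3), and let $f\in\m^2$ be finitely determined. Theorem \ref{asym} gives $\delta(f)\le2^{-k}K\binom{k}{\lfloor k/2\rfloor}$ for all $k$. The right-hand side tends to $0$, so $\delta(f)=0$. By Lemma \ref{basic}(1), $LC(X)$ is Cohen-Macaulay at $(0,0)$, and hence everywhere. The proof in the relative case is identical.
\end{proof}

\begin{ex}\label{point}
Let $X=\{0\}$ and $n\ge2$. Then $df(\Theta_X)=\m Jf$, so $\mu_{BR}(f,X)$ is $\mu(f)+n$ if $f$ is singular and $1$ otherwise. This is a topological invariant. But $LC(X)$ consists of two $n$-planes meeting at a point, and is not Cohen-Macaulay. Thus $k=0$ does not suffice in Theorem \ref{main}.
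\end{ex}

\section{Varieties of higher codimension}

In this section we show that $X=\{0\}$ is the only germ, other than a hypersurface, on which $\mu_{BR}$ can be a topological invariant. We use functions of the form $g+\ell^N$, with $g$ singular along a curve, as in the work of Iomdin and L\^e \cite{Le}.

\begin{lem}\label{curve}
Let $(C,0)\subsetneq(\C^n,0)$ be an irreducible curve with ideal $\p$. Let $\ell$ be a generic linear form and $\Theta'=\{\theta\in\Theta_X:\theta(\ell)=0\}$. Fix $p\ge0$ and let $g$ be a generic linear combination of generators of $\m^p\p^2$. Then:
\begin{enumerate}
\item $V(dg(\Theta_X))=C$;
\item $\Gamma=V(dg(\Theta'))$ is a curve which meets $\ell^{-1}(0)$ only at $0$;
\item $g+\ell^N$ is finitely determined for all large $N$.
\end{enumerate}
\end{lem}

\begin{proof}
By Bertini's theorem, $0$ is a regular value of $g$ on each $X_\alpha\setminus C$ and on each $(X_\alpha\cap\ell^{-1}(0))\setminus\{0\}$. A function is constant on any curve of critical points in a stratum. So, by the curve selection lemma, $g$ has no critical points near $0$ on these manifolds. Since $dg$ vanishes on $C$, this proves (1).

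Near a point $x\ne0$ of $X_\alpha$ there is a logarithmic field $\theta$ with $\theta(\ell)=1$. Hence $\Theta'$ spans $T_xX_\alpha\cap\ker d\ell$, and (2) follows.

The stratified critical points of $g+\ell^N$ lie in $\Gamma$. Along a branch of $\Gamma$, the restriction of $dg$ to the stratum is $\gamma\,d\ell$ for a meromorphic function $\gamma$ on the branch. The function $\gamma+N\ell^{N-1}$ vanishes identically for at most one $N$, which gives (3).
\end{proof}

Bruce and Roberts observed that $\mu_{BR}$ is not conserved when a critical point leaves a smooth subvariety of codimension two \cite[Example 5.9]{BR}. We let this happen in the slices $\ell=\text{constant}$, so slowly as $\ell\to0$ that the topological type is unaffected.

\begin{thm}\label{codim}
Let $X$ be a holonomic germ with an irreducible component of dimension between $1$ and $n-2$. For all $p$ and $J$ there is a topologically trivial deformation $f_t\in\m^p$ of a finitely determined germ such that $f_t|_X=f_0|_X$ and
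$$
\mu_{BR}(f_0,X)-\mu_{BR}(f_t,X)\ge J\qquad\text{for small }t\ne0.
$$
\end{thm}

\begin{proof}
Let $c\ge2$ be the codimension of the component. Choose in it an irreducible curve $C$ such that $X$ is smooth along $C\setminus\{0\}$. Take $\p,\ell,g,\Theta',\Gamma$ as in Lemma \ref{curve}, and let $e=\dim_\C\OO_n/(\p+\langle\ell\rangle)$. By genericity, the Hessians of $g$ and of $g|_X$ transverse to $C\setminus\{0\}$ are nondegenerate. Choose $h\in I_X$ with $dh\ne0$ along $C\setminus\{0\}$.

Near each point other than $0$ there is a field $\theta$, tangent to both $X$ and $C$, with $\theta(\ell)=1$. By coherence and the Nullstellensatz, there is $\theta_0\in\Theta_X\cap\Theta_C$ with $\theta_0(\ell)=\ell^b$ for some $b\ge1$. For a large integer $s$, put
$$
F(x,t)=f_t(x)=g+\ell^{3s}+t\,\ell^{2s}h .
$$
Then $f_t|_X=f_0|_X$, and $f_0$ is finitely determined by Lemma \ref{curve}.

\smallskip
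\emph{Step 1: $F$ is topologically trivial.} Let $\theta_1,\dots,\theta_m$ generate $\Theta_X$ and put $W=(\sum_{i\ge1}|\theta_i(F)|^2)^{1/2}$. We claim that, near the origin,
\begin{equation}\label{control}
W>0\ \text{ for }x\ne0,\qquad |\ell^{2s}h|\lesssim\|x\|^2\,W,
\end{equation}
where $\lesssim$ means inequality up to a constant factor.

Let $\rho(x)$ be the sum of the absolute values of a set of generators of $\p$. Outside the origin $Jg=\p$, and $\ell$ generates a reduction of the maximal ideal of $C$. So there is $\kappa$, independent of $s$, with $\m^\kappa\p\subset Jg$ and $\m^{\kappa+1}\subset\ell\m^\kappa+\p$. Put $\beta=2s-\kappa-2$. For $s$ large, $\beta>\kappa+1$ and $2\beta>3s-1+b$.

Suppose that $\rho(x)\ge\|x\|^\beta$. Then $\|\nabla g\|\gtrsim\|x\|^{2s-2}$, while $\nabla_xF-\nabla g=O(\|x\|^{2s-1})$. Hence $\|\nabla_xF\|\gtrsim\|x\|^{2s-2}$. The fields $h\,\partial/\partial x_i$ belong to $\Theta_X$, so $W\gtrsim|h|\,\|x\|^{2s-2}$. This gives the inequality in \eqref{control}.

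Suppose that $\rho(x)\le\|x\|^\beta$. From $\|x\|^{\kappa+1}\lesssim|\ell|\,\|x\|^\kappa+\rho$ we get $\|x\|\lesssim|\ell|$. Since $\theta_0(g)\in\p^2$ and $h,\theta_0(h)\in\p$,
$$
\theta_0(F)=3s\,\ell^{3s-1+b}+O(\|x\|^{2\beta}).
$$
Thus $W\gtrsim\|x\|^{3s-1+b}$. On the other hand $|\ell^{2s}h|\lesssim\|x\|^{2s+\beta}\le\|x\|^{2\beta+2}$, and the inequality holds again.

In both cases $W>0$ outside $X$. On $X$ we have $\theta_i(F)=\theta_i(f_0)$, so $W>0$ on $X\setminus\{0\}$ too. This proves \eqref{control}. We conclude by the standard argument (see \cite{RT}). The field
$$
v=\frac{\partial}{\partial t}-\frac{\ell^{2s}h}{W^2}\sum_{i\ge1}\overline{\theta_i(F)}\,\theta_i
$$
is smooth for $x\ne0$, is tangent to the strata, and satisfies $v(F)=0$ and $\|v-\partial/\partial t\|\lesssim\|x\|^2$. Its flow extends continuously to $x=0$ and trivializes $F$.

\smallskip
\emph{Step 2: a computation along $C$.} Consider the module
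$$
M=\C\{x,u\}/\langle\theta(g)+u\,\theta(h):\theta\in\Theta'\rangle,
$$
which does not depend on $s$. Let $T$ be its largest submodule with support of dimension at most $1$, and let $M'=M/T$. We claim that, at the generic point of $C=C\times\{0\}$,
\begin{equation}\label{lengths}
\OO_n/dg(\Theta_X),\quad M'/uM',\quad T\qquad\text{have lengths}\qquad c+1,\quad 2,\quad c-1.
\end{equation}

At a general point of $C$ choose coordinates $(z,w,y)$, with $z-\ell$ constant and $y\in\C^c$, such that $X=\{y=0\}$ and $C=\{w=y=0\}$. There $\Theta'$ is generated by the $\partial/\partial w_i$ and the $y_i\partial/\partial y_j$. By the splitting lemma with parameters $(z,y,u)$, a change of the coordinates $w$ gives $g+uh=\sum w_i^2+q(z,y,u)$.

The Hessian of $q$ in $y$ is nondegenerate, and $q(z,y,0)\in\langle y\rangle^2$. At $u=0$, the part of $\partial q/\partial u$ linear in $y$ is that of $h$, which is not zero. Hence the $\partial q/\partial y_j$ generate the same ideal as the components of $y-u\eta(z,u)$, for some $\eta$ with $\eta(0)\ne0$. After a change of coordinates linear in $y$, we have $\eta=(1,0,\dots,0)$. The stalk of $M$ is then
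$$
\frac{\C\{z,y,u\}}{\langle y_1,\dots,y_c\rangle\langle y_1-u,y_2,\dots,y_c\rangle}
=\C\{z,u\}\oplus\C\{z,u\}y_1\oplus\bigoplus_{j=2}^c\C\{z\}y_j ,
$$
where $uy_j=0$ for $j\ge2$. This gives the last two lengths. Since $\partial g/\partial z\in\p^2$, the stalk of $dg(\Theta_X)$ is $\langle w\rangle+\langle y\rangle^2$, which gives the first.

\smallskip
\emph{Step 3: the jump.} Below, $O(1)$ denotes a quantity bounded independently of $s$. We have $df_0(\Theta_X)\subset dg(\Theta_X)+\langle\ell^{3s-1}\rangle$, and the colength of a parameter is at least its multiplicity. By \eqref{lengths},
\begin{equation}\label{lower}
\mu_{BR}(f_0,X)\ge(c+1)e(3s-1).
\end{equation}

Put $\omega=\theta_0(f_0)+u\,(\theta_0(h)+2s\,\ell^{b-1}h)$ and $\q_t=\langle u-t\ell^{2s},\omega\rangle$. Then
$$
M/\q_tM\cong\OO_n/\big(df_t(\Theta')+\langle\theta_0(f_t)\rangle\big),
$$
and therefore
$$
\mu_{BR}(f_t,X)\le\dim_\C M'/\q_tM'+\dim_\C T/\q_tT .
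$$

On $C$, the function $\theta_0(f_0)=\theta_0(g)+3s\,\ell^{3s-1+b}$ has order $3se+O(1)$. On any other branch of $\Gamma$ we have $\theta_0(g)\not\equiv0$ by Lemma \ref{curve}, because $\Theta'$ and $\theta_0$ generate $\Theta_X$ where $\ell\neq0$. So $\theta_0(f_0)$ has order $O(1)$ there.

Fix a prime filtration of $M'/uM'$. Its factors are copies of $\C$ and local rings of branches of $\Gamma$, and $C$ occurs twice. By semicontinuity, for small $t$,
$$
\dim_\C M'/\q_tM'\le\dim_\C M'/\q_0M'\le6se+O(1).
$$

Fix also a prime filtration of $T$, and let $t\ne0$. The curve $C$ occurs $c-1$ times, and $u-t\ell^{2s}$ has order $2se$ on it. Any other curve in $\{u=0\}$ which occurs is a branch of $\Gamma$, and $\omega$ has order $O(1)$ on it. On a curve not contained in $\{u=0\}$, the order of $u-t\ell^{2s}$ equals that of $u$ for $s$ large. Hence
$$
\dim_\C T/\q_tT\le2(c-1)se+O(1).
$$
Together with \eqref{lower}, these bounds give
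$$
\mu_{BR}(f_0,X)-\mu_{BR}(f_t,X)\ge(c-1)es-O(1),
$$
which exceeds $J$ for $s$ large.
\end{proof}

The next corollary combines Theorem \ref{codim} with \cite[Corollary 4.3]{NOLT}.

\begin{cor}
Let $(X,0)\subsetneq(\C^n,0)$ have positive dimension and at most an isolated singularity. Then $\mu_{BR}(f,X)$ is an invariant of $C^0$-$\mathcal R_X$-equivalence if and only if $X$ is a hypersurface.
\end{cor}

\section{Functions of high order}

The defect in Theorem \ref{codim} is unbounded. We now determine exactly when it is bounded.

\begin{thm}\label{high}
For a holonomic germ $(X,0)$, the following are equivalent:
\begin{enumerate}
\item $LC(X)$ is Cohen-Macaulay at all points $(x,\xi)$ with $x\ne0$ small.
\item The defect is bounded on the set of finitely determined germs.
\item For some $N$, the defect is constant on the finitely determined germs in $\m^N$.
\end{enumerate}
In that case $\delta(f)$ depends only on a jet of $f$ of fixed order, and the constant in \textup{(3)} is its maximum. The same holds for $LC(X)^-$ and $\delta^-$.
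\end{thm}

\begin{proof}
Suppose that (1) fails. The locus where $LC(X)$ is not Cohen-Macaulay is closed, analytic and conic, so it contains $C\times\{0\}$ for some irreducible curve $C$. Take $f=g+\ell^N\in\m^p$ as in Lemma \ref{curve}. For $t\neq0$, the differential of $f-t\ell$ vanishes at the points of $C$ where $N\ell^{N-1}=t$. There are at least $N-1$ such points, and each has positive defect. By Lemma \ref{basic}(3), $\delta(f)\ge N-1$. Since $p$ and $N$ can be arbitrarily large, both (2) and (3) fail.

Suppose that (1) holds. Let $P$ be a finite free resolution of $R$ over $S$, and let $P^*=\Hom_S(P,S)$. Make $\OO_n$ an $S$-module by $\xi\mapsto df$. The homology of $P\otimes_S\OO_n$ is the Koszul homology of Lemma \ref{basic} and has finite length. By local duality,
$$
\dim_\C H_i(\xi-df;R)=\dim_\C H^{n+i}(P^*\otimes_S\OO_n).
$$
Let $D=\tau_{>n}P^*$ be the truncation. The complex $\tau_{\le n}P^*\otimes_S^L\OO_n$ has no cohomology in degrees greater than $n$. Hence
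\begin{equation}\label{dual}
\dim_\C H_i(\xi-df;R)=\dim_\C H^{n+i}(D\otimes^L_S\OO_n)\qquad(i\ge1).
\end{equation}

The cohomology modules of $D$ are the $\Ext^j_S(R,S)$ with $j>n$. Since $LC(X)$ has pure codimension $n$, condition (1) says that they are killed by a power of $\m$. It follows that $D$ has an acyclic subcomplex $E$ such that $D/E$ is killed by some power $\m^{N-1}$. We construct $E$ starting from the lowest degree. Let $Z^j\subset D^j$ be the module of cycles. If $D^{j-1}/E^{j-1}$ is killed by a power of $\m$, then so is $Z^j/dE^{j-1}$. By the Artin-Rees lemma, $\m^aD^j\cap Z^j\subset dE^{j-1}$ for some $a$. We put $E^j=\m^aD^j+dE^{j-1}$, so that $E^j\cap Z^j=dE^{j-1}$.

Now $D\otimes^L_S\OO_n$ is computed by the Koszul complex of $\xi-df$ on $D/E$, which depends only on $f$ modulo $\m^N$. By \eqref{dual} and Lemma \ref{basic}(2), so does $\delta(f)$. This proves (3). Finally, let $f$ and $g$ be finitely determined, with $g\in\m^N$. For small $t\ne0$, Lemma \ref{basic}(3) gives
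$$
\delta(f)=\delta(tf)=\delta(g+tf)\le\delta(g),
$$
which proves (2) and the assertion about the maximum. In the relative case, replace $R$ by $R/I_XR$.
\end{proof}

The next lemma passes from the relative number to the absolute one. For an ICIS it is equivalent to the second main formula of \cite{LNOT}. We use the fact that, for a bounded complex $K$ of $\OO_n$-modules, there is a spectral sequence
\begin{equation}\label{ss}
H^q_\m(K_p)\Longrightarrow H_{p-q}(R\Gamma_\m K),
\end{equation}
and that $R\Gamma_\m K\cong K$ if the homology of $K$ has finite length.

\begin{lem}\label{absolute}
If $X$ is Cohen-Macaulay and $\mu_{BR}(f,X)<\infty$, then
$$
\mu_{BR}(f,X)=\mu^-_{BR}(f,X)+\dim_\C\frac{I_X}{I_X\,Jf}.
$$
\end{lem}

\begin{proof}
We must show that $I_X\cap df(\Theta_X)=I_XJf$, and the inclusion $\supset$ is clear. Let $d=\dim X$ and let $L$ be the Koszul complex of the partial derivatives of $f$ on $\OO_X$. The modules $T^p=\Hom(\Omega^p_X,\OO_X)$ of polyvector fields form a subcomplex $K$ of $L$, whose differential is the contraction $\iota_{df}$. Since $X$ is reduced, $T^p=0$ for $p>d$.

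Near any point other than $0$ there is a logarithmic field $\theta$ with $\theta(f)=1$, and exterior product with $\theta$ contracts $K$. So $K\cong R\Gamma_\m K$. The inclusion $K\to L$ therefore factors through $R\Gamma_\m L'$, where $L'$ is the subcomplex of terms of degree at most $d$. Since $\OO_X$ has depth $d$, \eqref{ss} gives $H_1(R\Gamma_\m L')=0$. Thus $H_1(K)\to H_1(L)$ is zero.

Consequently, any $\theta\in\Theta_X$ with $\theta(f)\in I_X$ is the sum of a Koszul relation between the partial derivatives of $f$ and a field with coefficients in $I_X$. Hence $\theta(f)\in I_XJf$.
\end{proof}

For $X$ of pure dimension $d$, put $\mu(f|_X)=(-1)^{d-1}(\chi(X\cap\Phi_f)-1)$. On an ICIS this is $\mu(X\cap f^{-1}(0),0)$.

\begin{cor}\label{isolated}
Let $(X,0)$ be an isolated singularity of pure dimension $d\ge1$. There are integers $N$ and $c(X)$ such that, whenever the left-hand side is finite,
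$$
\mu^-_{BR}(f,X)\le\mu(f|_X)+c(X),
$$
with equality if $f\in\m^N$. If moreover $X$ is Cohen-Macaulay and $f\in\m^N$ has $\mu_{BR}(f,X)<\infty$, then
$$
\mu_{BR}(f,X)=\dim_\C\frac{I_X}{I_X\,Jf}+\mu(f|_X)+c(X).
$$
\end{cor}

\begin{proof}
Over $X\setminus\{0\}$, the space $LC(X)^-$ is the conormal bundle, which is smooth. So Theorem \ref{high} applies to $\delta^-$. By \eqref{euler}, $\nu^-(f,X)-\mu(f|_X)$ does not depend on $f$. The last formula follows from Lemma \ref{absolute}.
\end{proof}

For a hypersurface, $I_X/I_XJf\cong\OO_n/Jf$ and $c(X)=\mu(X,0)-\tau(X,0)$, in agreement with \eqref{ihs}.

\section{Hypersurfaces and threefolds}

We finish with the lowest dimensions in which invariance can fail for a hypersurface, or for the relative number on an isolated singularity. We treat two situations together:
\begin{itemize}
\item[(a)] $X$ is a holonomic hypersurface in $\C^n$, $2\le n\le4$, and $T^p=(\bigwedge^p\Theta_X)^{**}$;
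\item[(b)] $X$ is a normal isolated singularity of dimension $2$ or $3$, and $T^p=\Hom(\Omega^p_X,\OO_X)$.
\end{itemize}
The complex $K=(T^\bullet,\iota_{df})$ is of the kind used by Solomon and Terao for arrangements \cite{ST}. The dimension of $H_0(K)$ is $\mu_{BR}(f,X)$ in case (a) and $\mu^-_{BR}(f,X)$ in case (b), and we assume that it is finite. As in Lemma \ref{absolute}, $K$ is exact outside the origin. Its Euler characteristic $\chi(K)$ is conserved under deformations of $f$ \cite{GG}.

\begin{lem}\label{kernel}
In both situations,
$$
\dim_\C H_0(K)=\chi(K)+\dim_\C\ker\big(\iota_{df}\colon H^2_\m(T^3)\to H^2_\m(T^2)\big).
$$
If $X$ and $f$ are weighted homogeneous for the same positive weights and $f\,H^2_\m(T^3)\ne0$, then this map is not zero.
\end{lem}

\begin{proof}
The nonzero modules $T^p$ have depth at least $2$, and $T^4$ is zero or free over $\OO_4$. So the only term of \eqref{ss} with $p-q\ge1$ which can be nonzero is $H^2_\m(T^3)$, and the only differential which can affect it is the map in the statement. Thus $H_1(K)$ is its kernel and $H_i(K)=0$ for $i\ge2$.

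If $\varepsilon$ is the Euler field and $P\in T^3$, then $\varepsilon\wedge\iota_{df}P+\iota_{df}(\varepsilon\wedge P)=\varepsilon(f)P$. On $H^2_\m(T^3)$ the second term is zero, because $H^2_\m(T^4)=0$. So multiplication by $f$ factors through $\iota_{df}$.
\end{proof}

\begin{cor}
On a holonomic hypersurface in $\C^2$ or $\C^3$, the Bruce-Roberts number is a topological invariant. On a holonomic hypersurface in $\C^4$, it is a topological invariant of functions of sufficiently high order. On a normal surface singularity, the relative number is a topological invariant.
\end{cor}

\begin{proof}
In the first and last cases $H^2_\m(T^3)=0$. So the number equals $\chi(K)$ and is conserved, which means that the defect vanishes. A holonomic hypersurface in $\C^4$ is, near any point other than $0$, the product of $\C$ and a holonomic hypersurface in $\C^3$ \cite{Sa}. So Theorem \ref{high} applies. In each case we conclude by Proposition \ref{nu}.
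\end{proof}

The two examples below are deformations by terms of the same weighted degree, with no stratified critical points outside the origin. Such a deformation is topologically trivial. Indeed, we choose a trivializing vector field along a weighted sphere and extend it by the action of the positive real numbers. Moreover, $\chi(K)$ is constant in such a family.

\begin{ex}\label{hyp}
Let $A\subset\C^4$ be the Edelman-Reiner arrangement, formed by the fifteen hyperplanes $\sum_{i\in I}y_i=0$ with $\emptyset\ne I\subset\{1,2,3,4\}$. It is free outside the origin, and $\Theta_A$ is the direct sum of $\OO_4$ and the cokernel of a map $\OO_4\to\OO_4^4$ given by four independent linear forms (see \cite{MS}). For $A$ we therefore have $H^2_\m(T^3)\cong H^2_\m(\Theta_A^*)\cong\C$.

Let $\pi(x)=(x_1^2,\dots,x_4^2)$ and let $X=\pi^{-1}(A)$, a reduced hypersurface of degree $26$. Then $\Theta_X=\pi^*\Theta_A$. Indeed, both modules are reflexive, and they agree outside codimension two because $A$ contains the branch locus of $\pi$. Since $\pi$ is flat, for $X$ we get
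$$
H^2_\m(T^3)\cong\OO_4/\langle x_1^2,\dots,x_4^2\rangle .
$$
Take a generic quadratic form $q$ and put
$$
f_t=q(x_1^2,\dots,x_4^2)+t\,x_1x_2x_3x_4 .
$$
The ideal $df_0(\Theta_X)=\pi^*dq(\Theta_A)$ has finite colength, so $X$ is holonomic. The map $\iota_{df_0}=\sum\pi^*(\partial q/\partial y_i)\,\iota_{d(x_i^2)}$ is zero on $H^2_\m(T^3)$. For $t\ne0$, multiplication by $f_t$ on this module is not zero. By Lemma \ref{kernel},
$$
\mu_{BR}(f_t,X)<\mu_{BR}(f_0,X)\qquad\text{for small }t\ne0,
$$
although $f_t$ is topologically trivial. In particular, $LC(X)$ is not Cohen-Macaulay.
\end{ex}

\begin{ex}
Let $Y\subset\C^6$ be the cone over $\PP^1\times\PP^1$ embedded by $\OO(1,2)$. Take a generic quadric $q$ and a generic quartic $g$, and let
$$
X=\{z^2=g(y)\}\subset Y\times\C,\qquad f_t=q(y)+tz .
$$
Then $X$ is a Cohen-Macaulay isolated singularity of dimension three. It is weighted homogeneous when $z$ has weight $2$, and $f_t|_X$ is topologically trivial. By the K\"unneth formula,
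$$
H^2_\m(\omega_Y^*)=\bigoplus_jH^1\big(\PP^1\times\PP^1,\OO(2+j,2+2j)\big)\cong\C,
$$
the only contribution coming from $j=-2$. The projection $X\to Y$ is finite and flat, and by adjunction $T^3=\omega_X^*$ is isomorphic to the pull-back of $\omega_Y^*$. Hence $H^2_\m(T^3)\cong\C[z]/\langle z^2\rangle$, with the $y_i$ acting as zero.

As before, $\iota_{df_0}$ vanishes on this module, while multiplication by $f_t$ does not for $t\ne0$. So $\mu^-_{BR}(f_t,X)<\mu^-_{BR}(f_0,X)$ for small $t\neq0$. Thus $LC(X)^-$ is not Cohen-Macaulay, and the condition $f\in\m^N$ cannot be removed from Corollary \ref{isolated}.
\end{ex}

\end{document}
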